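\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Poi}{\operatorname{Poi}}
\numberwithin{equation}{section}

\begin{document}
\title[Degrees in the random pairing model]{On vertex degrees in the Bollob\'as--Riordan graph: a sharp threshold and a bounded-error coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(j)$ be the degree of vertex $j$ in the preferential attachment graph $G_m^n$, and let $\{W_i\}$ be the partial sums of independent exponentials with mean $1$. Pittel showed that $D(j)$ is uniformly asymptotic to $\cD(j)=2(mn)^{1/2}\bigl(W_{mj}^{1/2}-W_{m(j-1)}^{1/2}\bigr)$ for $j\le n^{m/(m+2)-\eps}$. We prove that the approximation is uniform over $j\le k$ if and only if $k=o(n^{m/(m+2)})$. For all $2\le k\le n$ and every tolerance we find the failure probability up to a constant factor. For every $k\to\infty$ we find the asymptotic distributions of the largest relative error and of the smallest degree. These results extend to all affine attachment rules. We then construct a different coupling of $G_m^n$ with $\{W_i\}$ in which all $n$ degrees are given, simultaneously, by $\cD(j)$ minus an explicit correction, with a maximal error bounded in every $L^q$. It follows that the scaled maximum degree converges at the exact Wasserstein rate $n^{-1/2}$.
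\end{abstract}

\maketitle

\section{Definitions, main results}

In the growing network of Barab\'asi and Albert \cite{BA}, a vertex attracts new edges at a rate proportional to its degree. Bollob\'as and Riordan \cite{BR} turned this rule into a precise random graph $G_m^n$, and its power-law degree counts were established by Bollob\'as, Riordan, Spencer and Tusn\'adi \cite{BRST}; see van der Hofstad \cite{Hof} for a general account. Our subject is the joint distribution of the individual degrees, listed by age.

We define the graph together with its affine extension. Fix an integer $m\ge1$ and a real $\delta>-m$, and put
\[
N=mn,\qquad \alpha=m+\delta,\qquad a=\alpha/m,\qquad \chi=1/(1+a).
\]
Nodes $1,\dots,N$ arrive in turn. The \emph{weight} of a node is $a$ plus its current in-degree. On arrival, node $i$ sends one edge to a node of $[i]$ chosen with probability proportional to weight. Merging the nodes $m(j-1)+1,\dots,mj$ into a vertex $j$ gives a multigraph on $[n]$. Let $D(j)\ge m$ be the degree of $j$, a loop counting twice. The graph $G_m^n$ is the case $\delta=0$, where $\alpha=m$, $a=1$ and $\chi=1/2$.

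We use two known descriptions of this graph. The first, for $\delta=0$, is the pairing model of \cite{BR}. Join the points of $[2N]$ by a uniformly random set of $N$ disjoint chords, and let $r_1<\dots<r_N$ be their right endpoints, with $r_0=0$. Node $i$ consists of the points in $(r_{i-1},r_i]$, and the chords are the edges. Thus $D(j)=r_{mj}-r_{m(j-1)}$.

The second is the urn representation. Take independent variables $\beta_i$ with distribution $\mathrm{Beta}((1+a)i,a)$ and $U_i$ uniform on $(0,1)$. Set
\begin{equation}\label{S}
S_0=0,\qquad S_i=\lim_{K\to\infty}K^{1-\chi}\prod_{l=i}^{K-1}\beta_l,\qquad x_i=U_iS_i.
\end{equation}
(The limit exists by Lemma \ref{lemS}.) If node $i$ sends its edge to the node $l$ with $x_i\in(S_{l-1},S_l]$, the resulting process has the law defined above. This kind of representation is due to Berger, Borgs, Chayes and Saberi \cite{BBCS}. The version just stated is Theorem 1 of S\'enizergues \cite{Sen} with constant fitness $a$, the target of our node $i$ being the parent of his vertex $i+1$. Define
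\begin{equation}\label{cD}
\cD(j)=\chi^{-1}N^{\chi}\bigl(S_{mj}-S_{m(j-1)}\bigr),\qquad
M_k=\max_{j\le k}\Bigl|\frac{D(j)}{\cD(j)}-1\Bigr|.
\end{equation}
Let $w_1,w_2,\dots$ be independent exponentials with mean $1$, and let $W_i=w_1+\dots+w_i$. For $\delta=0$ we may take $\beta_i=(W_i/W_{i+1})^{1/2}$. Then $S_i=W_i^{1/2}$,
\begin{equation}\label{cD0}
\cD(j)=2(mn)^{1/2}\bigl(W_{mj}^{1/2}-W_{m(j-1)}^{1/2}\bigr),
\end{equation}
and \eqref{S} is the construction used by Pittel \cite{Pit}, up to a change of scale.

For a fixed number $k$ of vertices much is known. M\'ori \cite{Mor} proved almost sure convergence of the scaled degrees, and of the scaled maximum degree, in the tree case. Pek\"oz, R\"ollin and Ross \cite{PRR} identified the joint limit \eqref{cD0} and obtained the optimal rate $n^{-1/2}$, with a constant depending on $k$. Convergence of the whole scaled sequence in $\ell^p$ was proved in distribution in \cite{PRR} and almost surely in \cite{Sen}; it does not resolve individual degrees of order $o(n^{\chi})$. Ross \cite{Ross} gave a negative binomial approximation for one degree at a time. For growing $k$, the strongest result we know of is Pittel's \cite[Theorem 2.1]{Pit}. It states that if $\delta=0$, $k=\lfloor n^\gamma\rfloor$ and $\gamma<m/(m+2)$, then $M_k=O(n^{-\sigma})$ with probability at least $1-n^{-\Delta}$, provided that
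\begin{equation}\label{old}
0<\Delta<\min\Bigl(\frac{1-\gamma}{2}-\sigma;\ \frac{m-\gamma(m+2)}{2}-2m\sigma\Bigr).
\end{equation}
It also gives a polynomial lower bound for the smallest of these $k$ degrees.

In Section 2.1 (Theorem \ref{two}) we prove a two-sided estimate with no restriction on the range or the tolerance. For $G_m^n$ it reads
\[
\Prob(M_k>\eps)\asymp\min\Bigl\{1,\ k^{(m+2)/2}n^{-m/2}\bigl(\eps^{-1}+\eps^{-2}\bigr)^m\Bigr\},
\qquad 2\le k\le n,\ \eps>0.
\]
So the first constraint in \eqref{old} can be dropped, and the second exponent is exact. In particular $M_k\to0$ in probability if and only if $k=o(n^{m/(m+2)})$. No other coupling can extend this range.

In Section 2.2 (Theorem \ref{limit}) we find the asymptotic distributions of $M_k$ and of $\min_{j\le k}D(j)$. For each of them a single formula holds below, inside and above the critical window. All of Section 2 is proved for every $\delta>-m$. (For $m=1$, one special case of our formula describes the oldest leaf. Long-lived leaves of preferential attachment trees are the subject of Galganov and Ilienko \cite{GI}, and we claim no priority for that case.)

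Beyond the threshold one can still ask for a small \emph{additive} error. In Section 3 (Theorem \ref{all}) we obtain this for the entire degree sequence of $G_m^n$. We couple the graph with $\{W_i\}$ so that
\[
\max_{j\le n}\Bigl|D(j)-\cD(j)+\phi\bigl(\sqrt{j/n}\bigr)\bigl(W_{mj}-W_{m(j-1)}\bigr)\Bigr|,
\qquad \phi(p):=\frac1p+\frac1{\log(1-p)},
\]
has all its moments bounded uniformly in $n$. A bounded error is best possible. Without the correction term, the smallest maximal error that a coupling can achieve is asymptotic to $\log n$ (Corollary \ref{logn}). We also show that the scaled maximum degree converges at the exact rate $n^{-1/2}$ in every Wasserstein metric (Corollary \ref{maxdeg}). The corresponding rate in \cite{PRR}, in the Kolmogorov metric, is for the maximum over a fixed number of vertices. Section 3 treats $\delta=0$ only.

Throughout, $c$ and $C$ are positive constants depending only on $m$, $\delta$ and the order of any moment being estimated; the same applies to the constants in $\asymp$. We write $X=O_*(u)$ if $\|X\|_q\le C_q u$ for every $q\ge1$, uniformly in $n$ and in all indices. By H\"older's inequality such estimates can be multiplied. We will use Burkholder's inequality \cite{Bur} in the form
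\begin{equation}\label{Burk}
\Bigl\|\sum_i Y_i\Bigr\|_q\le C_q\Bigl(\sum_i\|Y_i\|_q^2\Bigr)^{1/2},\qquad q\ge2,
\end{equation}
for martingale differences $Y_i$, together with the following standard facts.

\begin{lemma}\label{tools}
Let $X$ be a sum of independent indicators, with mean $\mu$ and variance $v$.

{\bf (1)} For $t>0$, $\Prob(|X-\mu|\ge t)\le2\exp\bigl(-t^2/(2\mu+2t/3)\bigr)$. Hence $\|X-\mu\|_q\le C_q(1+\sqrt\mu)$.

{\bf (2)} If $v\ge1/8$, then $\Prob\bigl(|X-x|>\sqrt{v/2}\bigr)\ge1/352$ for every real $x$.

{\bf (3)} $d_{TV}\bigl(\Bin(h,p),\Poi(x)\bigr)\le p+|\sqrt{hp}-\sqrt x|$.
\end{lemma}

\begin{proof}
For (1) see \cite[Theorems 2.1, 2.8]{JLR}. For (2), the variable $Y=X-x$ satisfies $\E Y^2\ge v$ and
$\E Y^4\le8\bigl((\E Y)^4+3v^2+v\bigr)\le88(\E Y^2)^2$. Apply the Paley--Zygmund inequality to $Y^2$. For (3), we have $d_{TV}(\Bin(h,p),\Poi(hp))\le p$ by \cite{BH}. The Hellinger affinity of $\Poi(x)$ and $\Poi(y)$ is $\exp(-(\sqrt x-\sqrt y)^2/2)$, so their total variation distance is at most $|\sqrt x-\sqrt y|$.
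\end{proof}

\section{Degrees of the first $k$ vertices}

In this section the graph is generated by \eqref{S}, and $\mathbf S=\{S_i\}$. We reveal the vertices from the youngest to the oldest, which reduces each degree to a single binomial variable. (The backward urn structure is also central in \cite{PRR}.) For $j\in[n]$ put
\begin{gather*}
\rho_j=(j/n)^\chi,\qquad b_j=(m+\alpha)j,\qquad \bar Q_j=b_j/\rho_j=\chi^{-1}N^\chi(mj)^{1-\chi},\\
Q_j=\chi^{-1}N^\chi S_{mj},\qquad \Psi_j=1-S_{m(j-1)}/S_{mj},\\
H_j=\#\{i\in(mj,N]:x_i\le S_{mj}\}.
\end{gather*}
Let $\Lambda_j\le m$ be the number of loops at $j$, and let $B_j$ be the number of edges that $j$ receives from later vertices. Then
\begin{equation}\label{dec}
D(j)=m+\Lambda_j+B_j,\qquad \cD(j)=\Psi_jQ_j.
\end{equation}

Let $\cG_j$ be generated by $\{S_i:i\ge mj\}$ and $\{\max(x_i,S_{mj}):mj<i\le N\}$. Then $\cG_j\subset\cG_{j-1}$. The variables $H_j,Q_j$ are $\cG_j$-measurable, and $D(j),\cD(j)$ are $\cG_{j-1}$-measurable. The pair $(\Lambda_j,\Psi_j)$ is a function of the $\beta_i$ with $m(j-1)\le i<mj$ and the $U_i$ with $m(j-1)<i\le mj$, while $\cG_j$ depends only on later $\beta_i$ and $U_i$. Given $\cG_j$, the $H_j$ points that fall in $(0,S_{mj}]$ are independent and uniform there. Consequently:

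\smallskip
\noindent{\bf (I)} \emph{The pairs $(\Lambda_1,\Psi_1),\dots,(\Lambda_j,\Psi_j)$ and the $\sigma$-field $\cG_j$ are independent. Given all of them, $B_j$ is $\Bin(H_j,\Psi_j)$.}
\smallskip

The next three lemmas describe the ingredients of this binomial.

\begin{lemma}\label{lemS}
The limits $S_i$ exist and lie in $(0,\infty)$ almost surely.

{\bf (1)} For fixed real $s$, $\E S_i^s\le Ci^{s(1-\chi)}$ whenever $(1+a)i+s>0$.

{\bf (2)} $S_i/i^{1-\chi}=1+O_*(i^{-1/2})$. For each $q$ there is an $i_0$ such that $\|i^{1-\chi}/S_i-1\|_q\le Ci^{-1/2}$ for $i\ge i_0$.
\end{lemma}

\begin{proof}
Let $Y_l=\log\beta_l+(1-\chi)\log(1+1/l)$. With $u=(1+a)l$,
\[
\E\beta_l^s=\frac{\Gamma(u+s)\Gamma(u+a)}{\Gamma(u)\Gamma(u+a+s)},\qquad s>-u.
\]
For fixed $s$ this equals $1-s(1-\chi)/l+O(l^{-2})$, so $\E e^{sY_l}=1+O(l^{-2})$. Jensen's inequality with $s=\pm1$ gives $\E Y_l=O(l^{-2})$. The same formula shows that $\E\beta_l^{-l}$ is bounded, so $\log\beta_l$ and $Y_l$ are $O_*(1/l)$.

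Thus $\Sigma_i=\sum_{l\ge i}Y_l$ converges almost surely, $S_i=i^{1-\chi}e^{\Sigma_i}$, and $\Sigma_i=O_*(i^{-1/2})$ by \eqref{Burk}. Fatou's lemma gives (1). Part (2) follows from (1), the bound $|e^y-1|\le|y|(1+e^y)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lemH}
{\bf (1)} Fix $q\ge1$, take $i_0$ from Lemma \ref{lemS}, and let
\[
\kappa_j=\chi N^{-\chi}\sum_{\max(mj,i_0)<i\le N}S_i^{-1}.
\]
Then $\|\kappa_j-1\|_q\le C\rho_j^{1/2}$. Moreover $D(j)=u+X$, where $0\le u\le2m+i_0$ and, given $\mathbf S$, the variable $X$ is a sum of independent indicators with mean $\kappa_j\cD(j)$.

{\bf (2)} $Q_j=\bar Q_j\bigl(1+O_*(j^{-1/2})\bigr)$ and $H_j=Q_j+O_*(\rho_j^{1/2}\bar Q_j)$.
\end{lemma}

\begin{proof}
{\bf (1)} Replacing $S_i$ by $i^{1-\chi}$ turns $\kappa_j$ into $1+O(\rho_j)$. The $L^q$ cost of this replacement is at most
\[
CN^{-\chi}\sum_{i\le N}i^{\chi-3/2}\le CN^{-\chi}\sum_{i\le N}i^{\chi/2-1}\le CN^{-\chi/2}\le C\rho_j^{1/2}.
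\]
Let $X$ count the edges sent to $j$ by the nodes $i>\max(mj,i_0)$. Given $\mathbf S$, these edges are present independently, with probabilities $(S_{mj}-S_{m(j-1)})/S_i$.

{\bf (2)} The first estimate is Lemma \ref{lemS}(2). For the second, define $\kappa_j$ with $2q$ in place of $q$. Apart from at most $i_0$ terms, $H_j$ is conditionally a sum of independent indicators with mean $\kappa_jQ_j$. By Lemma \ref{tools}(1),
\[
\|H_j-Q_j\|_q\le\|(\kappa_j-1)Q_j\|_q+C\bigl(1+\|\kappa_jQ_j\|_q^{1/2}\bigr)\le C\bigl(\rho_j^{1/2}\bar Q_j+\bar Q_j^{1/2}\bigr).
\]
Finally $\bar Q_j^{1/2}\le\rho_j^{1/2}\bar Q_j$, because $\rho_j\bar Q_j=b_j\ge1$.
\end{proof}

\begin{lemma}\label{lemf}
For $j\ge2$ write $\Prob(\Lambda_j=l,\ b_j\Psi_j\in dz)=f_{j,l}(z)\,dz$. Then
\[
f_{j,0}(z)\le Cz^{\alpha-1},\qquad f_{j,l}(z)\le Cj^{-1}z^{\alpha-1}\quad(l\ge1),
\]
and $f_{j,0}(z)\ge cz^{\alpha-1}$ for $0<z\le1$. Also $f_{j,0}(z)\sim z^{\alpha-1}/\Gamma(\alpha)$ as $j\to\infty$ and $z\to0$. For all $j\ge1$ and $x>0$,
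\begin{equation}\label{small}
\Prob(\cD(j)\le x)\le C(\rho_jx)^\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let the process run forever. After step $mj$, the vertices of $[j]$ have total weight $b=b_j$, of which $\alpha+\Lambda_j$ belongs to $j$. The later edges that land in $[j]$ are the draws of a P\'olya urn, and by \eqref{S} the limiting fraction of them received by $j$ is $\Psi_j$. So, given $\Lambda_j=l$, the variable $\Psi_j$ is $\mathrm{Beta}(\alpha+l,b-\alpha-l)$. That is, for $0<z<b$,
\[
f_{j,l}(z)=\Prob(\Lambda_j=l)\,\frac{\Gamma(b)}{\Gamma(b-\alpha-l)\,b^{\alpha+l}}\cdot\frac{z^{\alpha+l-1}}{\Gamma(\alpha+l)}\Bigl(1-\frac zb\Bigr)^{b-\alpha-l-1}.
\]
The first fraction tends to $1$ as $j\to\infty$. Since $b-\alpha-l-1\ge\alpha(j-1)\ge cb$, the last factor is at most $e^{-cz}$. Since $b>2$, it is at least $1/4$ for $z\le1$. Further,
\[
\Prob(\Lambda_j=0)=\prod_{t=1}^m\Bigl(1-\frac{at}{b_{j-1}+(1+a)t-1}\Bigr)
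\]
is positive and equals $1-O(1/j)$. This proves the claims about $f_{j,l}$.

For $j\ge2$, independence of $\Psi_j$ and $Q_j$ now gives $\Prob(\cD(j)\le x)\le C\,\E(b_jx/Q_j)^\alpha$. For $j=1$ we have $\cD(1)=Q_1$, and the same bound follows from Markov's inequality. As $b_j>\alpha$, Lemma \ref{lemS}(1) yields \eqref{small}.
\end{proof}

\subsection{Two-sided bounds for all $k\le n$.}
Define
\[
\theta_k=\sum_{j\le k}(j/n)^{\alpha\chi},\qquad \nu=n^{\alpha\chi/(1+\alpha\chi)}.
\]
Then $\theta_k\asymp k\rho_k^\alpha=(k/\nu)^{1+\alpha\chi}$, and $\theta_k\sim k\rho_k^\alpha/(1+\alpha\chi)$ as $k\to\infty$. For $G_m^n$ we have $\nu=n^{m/(m+2)}$.

\begin{theorem}\label{two}
Uniformly over $2\le k\le n$, real $\eps>0$ and integers $d\ge0$,
\begin{align*}
\text{\bf (1)}\qquad&\Prob(M_k>\eps)\asymp\min\bigl\{1,\ \theta_k(\eps^{-1}+\eps^{-2})^\alpha\bigr\},\\
\text{\bf (2)}\qquad&\Prob\Bigl(\min_{j\le k}D(j)\le m+d\Bigr)\asymp\min\bigl\{1,\ \theta_k(d+1)^\alpha\bigr\}.
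\end{align*}
In particular, $M_k\to0$ in probability if and only if $k=o(\nu)$. The condition $k=o(\nu)$ remains necessary under every coupling of $\{D(j)\}$ with $\{\cD(j)\}$.
\end{theorem}

\begin{proof}
We treat both parts at once, using a set $\cA$, a scale $\tau$ and a tolerance $\eps$. In case (1) let
\[
\cA=\{(y,x):|y-x|>\eps x\},\qquad \tau=\eps^{-1}+\eps^{-2}.
\]
In case (2) let $\cA=\{(y,x):y\le m+d\}$ and $\tau=d+2$, and define $\eps\in(0,1]$ by $\eps^{-1}+\eps^{-2}=\tau$. Put $A_j=\{(D(j),\cD(j))\in\cA\}$. We must show that $\Prob(\bigcup_{j\le k}A_j)\asymp\min\{1,\theta_k\tau^\alpha\}$.

{\bf (a)} \emph{Upper bound.} We sharpen the conditional Chernoff argument of \cite{Pit}. Let $K\ge1$ be a constant, and let $X$ be a sum of independent indicators with $|\E X-x|\le\eps x/3$. We claim that
\begin{equation}\label{dom}
\Prob\bigl((u+X,x)\in\cA\text{ for some }u\in[0,K]\bigr)\le C_Ke^{-x/(18\tau)}.
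\end{equation}
In case (1) this is trivial if $\eps x<3K$, since $x/\tau\le\eps x$. Otherwise the event forces $|X-\E X|>\eps x/3$. By Lemma \ref{tools}(1) its probability is then at most $2\exp(-\eps^2x/(18+8\eps))$, which suffices. In case (2),
\[
\Prob(X\le m+d)\le e^{(m+d)/\tau}\,\E e^{-X/\tau}\le e^m e^{-\E X/(2\tau)}\le e^me^{-x/(3\tau)}.
\]
This proves \eqref{dom}. By passing to a limit, it also holds for Poisson $X$.

Apply Lemma \ref{lemH}(1) with $q=\max(1,2\alpha)$, then \eqref{dom} conditionally on $\mathbf S$, and then \eqref{small}. We obtain
\begin{equation}\label{one}
\begin{aligned}
\Prob(A_j)&\le\Prob(|\kappa_j-1|>\eps/3)+C\,\E e^{-\cD(j)/(18\tau)}\\
&\le C(\rho_j/\eps^2)^\alpha+C(\rho_j\tau)^\alpha\le C(\rho_j\tau)^\alpha.
\end{aligned}
\end{equation}
Summing over $j\le k$ gives the upper bound.

{\bf (b)} \emph{Lower bound.} By Lemma \ref{lemH}(2) there is a constant $L$ such that each event
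\[
E_j=\{\max(H_j,Q_j)\le L\bar Q_j\}\in\cG_j
\]
has probability at least $3/4$. Put $z=\min\{1,\rho_k\tau/(32L)\}$. Let $J$ be the least $j\in(k/2,k]$ with $\Lambda_j=0$ and $b_j\Psi_j\le z$, and let $J=\infty$ if there is none. By (I) and Lemma \ref{lemf},
\begin{equation}\label{J}
\Prob(J<\infty)\ge1-(1-cz^\alpha)^{k/2}\ge c\min\{1,\theta_k\tau^\alpha\}.
\end{equation}
The event $\{J=j\}$ is independent of $\cG_j$. Since $\rho_j\ge\rho_k/2$, on $\{J=j\}\cap E_j$ we have
\begin{equation}\label{sixteen}
\max\bigl(\cD(j),H_j\Psi_j\bigr)\le Lz/\rho_j\le\tau/16.
\end{equation}
By \eqref{J}, it is enough to show that $\Prob(A_j\mid J=j)\ge c$.

In case (2), \eqref{sixteen}, (I) and Markov's inequality give $B_j\le d$ with conditional probability at least $7/8$. As $\Lambda_j=0$, this is what we need.

In case (1) with $\eps\ge1$, \eqref{sixteen} gives $(1+\eps)\cD(j)\le1/4$, so $A_j$ holds simply because $D(j)\ge1$. We have in fact bounded $\Prob(\min_{j\le k}(1+\eps)\cD(j)\le1/4)$ from below. So for $\eps\ge1$ the lower bound in (1) holds under every coupling, which proves the last assertion of the theorem.

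It remains to consider case (1) with $\eps<1$. Lemma \ref{lemH}(2), Lemma \ref{lemS}(1) with $s=-2$, and the Cauchy--Schwarz inequality give, for $j\ge2$,
\[
\Prob(H_j<Q_j/2)\le2\,\E|H_j/Q_j-1|\le C\rho_j^{1/2}.
\]
Choose $c_1>0$ so that this is at most $1/4$ for $j\le c_1n$. If $k>c_1n$, then $\theta_k\ge c$, and $\Prob(M_k>\eps)\ge\Prob(M_k>1)\ge c$ by the previous paragraph.

If $k\le c_1n$, the event $E_j\cap\{H_j\ge Q_j/2\}\in\cG_j$ has probability at least $1/2$. Suppose that it holds and that $J=j$. If $\cD(j)<1/2$, then $A_j$ holds. Otherwise, as $\Psi_j\le1/2$, the conditional variance of $B_j$ satisfies
\[
v=H_j\Psi_j(1-\Psi_j)\ge\cD(j)/4\ge1/8.
\]
By \eqref{sixteen}, $\eps^2\cD(j)\le1/8$, and hence $\sqrt{v/2}\ge\eps\cD(j)$. Lemma \ref{tools}(2) shows that $A_j$ has conditional probability at least $1/352$.
\end{proof}

{\bf Note.} By \eqref{one}, for fixed $\eps$ the expected fraction of $j\le k$ with relative error above $\eps$ is $O((k/n)^{\alpha\chi})$. So for $\nu\ll k\ll n$ the approximation fails only on a vanishing fraction of the vertices.

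\subsection{Limit distributions.}
For $\eps>0$ define
\[
F(\eps)=\int_0^\infty\frac{x^{\alpha-1}}{\Gamma(\alpha)}\,\Prob\bigl(|m+\Poi(x)-x|>\eps x\bigr)\,dx.
\]

\begin{theorem}\label{limit}
Let $k=k(n)\le n$ tend to infinity at any rate. Then, uniformly over $\eps>0$ and integers $d\ge0$,
\begin{align*}
\text{\bf (1)}\qquad&\Prob(M_k\le\eps)=\exp\bigl(-\theta_kF(\eps)\bigr)+o(1),\\
\text{\bf (2)}\qquad&\Prob\Bigl(\min_{j\le k}D(j)>m+d\Bigr)=\exp\Bigl(-\theta_k\binom{d+\alpha}{d}\Bigr)+o(1).
\end{align*}
Moreover, with $Z$ a standard normal variable,
\begin{equation}\label{Fasy}
F(\eps)\sim\frac{\E|Z|^{2\alpha}}{\Gamma(\alpha+1)}\,\eps^{-2\alpha}\quad(\eps\to0),\qquad
F(\eps)\sim\frac{(m/\eps)^\alpha}{\Gamma(\alpha+1)}\quad(\eps\to\infty).
\end{equation}
\end{theorem}

\begin{proof}
Keep the notation $\cA,\tau,\eps,A_j$ of the previous proof, and let
\[
I=\int_0^\infty\frac{x^{\alpha-1}}{\Gamma(\alpha)}\,\Prob\bigl((m+\Poi(x),x)\in\cA\bigr)\,dx.
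\]
In case (1), $I=F(\eps)$. In case (2), $I=\sum_{l\le d}\Gamma(\alpha+l)/(\Gamma(\alpha)\,l!)=\binom{d+\alpha}{d}$. We must show that, for every sequence of parameters $\eps(n)$ or $d(n)$,
\begin{equation}\label{goal}
\Prob\Bigl(\bigcap_{j\le k}A_j^c\Bigr)=e^{-\theta_kI}+o(1).
\end{equation}

{\bf (a)} We begin with \eqref{Fasy}. If $x=y/\eps^2$ and $\eps\to0$, the probability in the definition of $F$ tends to $\Prob(Z^2>y)$. If $x=y/\eps$ and $\eps\to\infty$, it tends to $1$ for $y<m$ and to $0$ for $y>m$. By \eqref{dom}, dominated convergence applies in both limits and gives \eqref{Fasy}. As $F$ is positive and monotone, $I\asymp\tau^\alpha$ in case (1). The same holds in case (2) by Stirling's formula.

{\bf (b)} Suppose that $\theta_k\tau^\alpha$ is bounded, so that $\rho_k\tau=O(k^{-1/\alpha})$. Since $\theta_{\lfloor\sqrt k\rfloor}=o(\theta_k)$, the bound \eqref{one} allows us to ignore $j\le\sqrt k$. For $\sqrt k<j\le k$ let
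\[
\cE_j=\Bigl\{|Q_j/\bar Q_j-1|\le j^{-1/4},\ \ |H_j-Q_j|\le k^{1/(4\alpha)}\rho_j^{1/2}\bar Q_j\Bigr\}\in\cG_j.
\]
Lemma \ref{lemH}(2), with a large enough moment, gives $\sum_j\Prob(\cE_j^c)\to0$. Uniformly on $\cE_j$ we have $b_j/Q_j\sim\rho_j$. Also, because $\eps^{-1}\le\tau^{1/2}$,
\[
\eta:=\eps^{-1}|H_j/Q_j-1|=O\bigl(k^{1/(4\alpha)}(\rho_k\tau)^{1/2}\bigr)=O\bigl(k^{-1/(4\alpha)}\bigr).
\]
Integrating over the value $x$ of $\cD(j)$, we get from (I) and \eqref{dec}
\[
\Prob(A_j\mid\cG_j)=\sum_{l=0}^m\int_0^{Q_j}\frac{b_j}{Q_j}\,f_{j,l}\Bigl(\frac{b_jx}{Q_j}\Bigr)\,
\Prob\Bigl(\bigl(m+l+\Bin(H_j,x/Q_j),\,x\bigr)\in\cA\Bigr)\,dx,
\]
where $H_j$ and $Q_j$ are treated as constants.

Substitute $x=\tau y$ and divide by $(\rho_j\tau)^\alpha$. By Lemma \ref{lemf} and \eqref{dom}, on $\cE_j$ the integrand with $l=0$ is at most $Cy^{\alpha-1}e^{-y/18}$. The integrands with $l\ge1$ obey this bound with an extra factor $1/j$. The integrand of $\tau^{-\alpha}I$ is also at most $Cy^{\alpha-1}e^{-y/18}$.

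Now fix $y$. Then $b_jx/Q_j\sim\rho_j\tau y\to0$, so the normalized density factor for $l=0$ tends to $y^{\alpha-1}/\Gamma(\alpha)$. We have $(\sqrt u-1)^2\le\min(|u-1|,|u-1|^2)$ for $u\ge0$, and $\tau\min(\eps,\eps^2)\le2$. So Lemma \ref{tools}(3) gives
\[
d_{TV}\bigl(\Bin(H_j,x/Q_j),\Poi(x)\bigr)\le x/Q_j+\sqrt{2y\eta}\to0.
\]
These estimates are uniform in $j$ and on $\cE_j$. By dominated convergence and $I\asymp\tau^\alpha$,
\begin{equation}\label{cond}
\Prob(A_j\mid\cG_j)=(1+o(1))\rho_j^\alpha I\quad\text{on }\cE_j,\text{ uniformly for }\sqrt k<j\le k.
\end{equation}

We finish as in Freedman's conditional Poisson approximation \cite{Fre}. Let $A_j'=A_j\cap\cE_j\in\cG_{j-1}$ and $u_j=\Prob(A_j'\mid\cG_j)$. By \eqref{cond}, $u_j=O(1/k)$ everywhere. Conditioning successively, starting from the smallest $j$, we obtain
\[
\E\prod_{\sqrt k<j\le k}\frac{1-\mathbb I(A_j')}{1-u_j}=1.
\]
The product $\prod_j(1-u_j)^{-1}$ is bounded, and it equals $e^{\theta_kI}+o(1)$ on $\bigcap_j\cE_j$. This event has probability $1-o(1)$, so \eqref{goal} follows.

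{\bf (c)} By passing to subsequences, it remains to treat $\theta_k\tau^\alpha\to\infty$. Here we must show that the probability in \eqref{goal} tends to $0$. Fix a large $L$. We can reduce $\theta_k\tau^\alpha$ to a value in $[L,CL]$ as follows. In case (1), increase $\eps$. In case (2), decrease $d$, and if $d=0$ is reached, decrease $k$; each unit step changes $\theta_k\tau^\alpha$ by a bounded factor. A decreased $k$ still tends to infinity, since $\theta_k\ge2^{-\alpha}L$. These changes can only increase the probability in \eqref{goal}. By (b), its upper limit is at most $e^{-cL}$, and $L$ is arbitrary.
\end{proof}

\begin{corollary}\label{regimes}
Let $k\to\infty$, $k\le n$, and fix $x>0$.

{\bf (1)} If $k=o(\nu)$, then
\begin{align*}
\Prob\bigl(M_k\le x\theta_k^{1/(2\alpha)}\bigr)&\to\exp\Bigl(-\frac{\E|Z|^{2\alpha}}{\Gamma(\alpha+1)}\,x^{-2\alpha}\Bigr),\\
\Prob\Bigl(\min_{j\le k}D(j)>x\theta_k^{-1/\alpha}\Bigr)&\to\exp\Bigl(-\frac{x^\alpha}{\Gamma(\alpha+1)}\Bigr).
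\end{align*}

{\bf (2)} If $k/\nu\to t\in(0,\infty)$, then $\Prob(M_k\le x)\to\exp\bigl(-t^{1+\alpha\chi}F(x)/(1+\alpha\chi)\bigr)$.

{\bf (3)} If $k/\nu\to\infty$, then $\Prob\bigl(M_k\le x\theta_k^{1/\alpha}\bigr)\to\exp\bigl(-(m/x)^\alpha/\Gamma(\alpha+1)\bigr)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{limit} with \eqref{Fasy} and $\binom{d+\alpha}{d}\sim d^\alpha/\Gamma(\alpha+1)$.
\end{proof}

\section{Degrees of all $n$ vertices}

From now on $\delta=0$, $\cD(j)$ is given by \eqref{cD0}, and $\Omega_j=W_{mj}-W_{m(j-1)}$. In the coupling \eqref{S}, the conditional variance of $D(1)$ given $\mathbf S$ is asymptotic to $2S_mN^{1/2}$. So already the first degree has an error of order $n^{1/4}$. To remove this noise we build the right endpoints of the pairing directly from the exponentials.

Extend $\phi(p)=1/p+1/\log(1-p)$ continuously by $\phi(0)=1/2$ and $\phi(1)=1$. Since $p\le-\log(1-p)\le p/(1-p)$, we have $0\le\phi\le1$. Also
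\begin{equation}\label{mod}
|\phi(p)-\phi(p')|\le\frac{C}{\log(e/|p-p'|)},\qquad p\ne p'\in[0,1].
\end{equation}
Indeed, $\phi$ is smooth on $[0,1)$. Near $p=1$, use the fact that $u\mapsto1/\log(1/u)$ is increasing and concave on $[0,e^{-2}]$ and vanishes at $0$, and hence is subadditive there.

We first need a rough bound on the right endpoints. Write $d_i=r_i-r_{i-1}$ and $i^*=N-i+1$. Note that $i\,i^*\ge N$ for $i\in[N]$.

\begin{lemma}\label{rough}
For $i\in[N]$ we have $r_i=2\sqrt{Ni}+O_*(\sqrt{i^*})$ and $d_i=O_*(\sqrt{N/i})$.
\end{lemma}

\begin{proof}
These are statements about the law of $G_1^N$, so we may use \eqref{S} with $m=1$. The total degree of the first $i$ nodes is $r_i=2i+H_i$. Given $\mathbf S$, the variable $H_i$ is a sum of $N-i$ independent indicators with means $S_i/S_l$, $i<l\le N$. By Lemma \ref{tools}(1) it differs from its conditional mean by $O_*(\sqrt{i^*})$.

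Next, $\|S_i/S_l-\sqrt{i/l}\|_q\le Cl^{-1/2}$. This follows from Lemma \ref{lemS}(2) when $l$ exceeds a constant depending on $q$, and from $S_i/S_l\le1$ otherwise. Finally,
\[
\sum_{i<l\le N}\sqrt{i/l}=2\sqrt{Ni}-2i+O(1),\qquad\sum_{i<l\le N}l^{-1/2}\le2\sqrt{N-i}.
\]
This proves the first estimate. For the second, $d_i\le2+B_i$, where $B_i$ is conditionally $\Bin(H_i,\Psi_i)$. Here $H_i=O_*(\sqrt{Ni})$, and $\Psi_i=O_*(1/i)$ by the proof of Lemma \ref{lemS}.
\end{proof}

\subsection{A coupling with bounded error.}

\begin{theorem}\label{all}
For every $n$, the graph $G_m^n$ and the sequence $\{W_i\}$ can be constructed on one probability space so that
\[
R_n:=\max_{j\le n}\Bigl|D(j)-\cD(j)+\phi\bigl(\sqrt{j/n}\bigr)\,\Omega_j\Bigr|
\]
satisfies $\sup_n\E R_n^q<\infty$ for every $q\ge1$.
\end{theorem}

{\bf Note.} No coupling can make $R_n\to0$ in probability. Indeed $D(1)$ is an integer, while the fractional part of $2(NW_m)^{1/2}-\phi(n^{-1/2})W_m$ is asymptotically uniform by the Riemann--Lebesgue lemma.

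\begin{proof}
{\bf (1)} \emph{The construction.} Read a uniform pairing from left to right, recording whether each point is a left or a right endpoint. Suppose that exactly $i-1$ of the first $t$ points are right endpoints. Then $t-2(i-1)$ chords are open, and their right endpoints form a uniform subset of the remaining $2N-t$ points. So $t+1$ is a right endpoint with conditional probability
\[
p_{t,i}=\frac{t-2(i-1)}{2N-t},\qquad 2(i-1)\le t\le N+i-1.
\]
Put $\lambda_{t,i}=-\log(1-p_{t,i})\in[0,\infty]$. We use the usual simulation of a waiting time through its cumulative hazard: $r_0=0$ and
\[
r_i=\min\Bigl\{s>r_{i-1}:\ \sum_{t=r_{i-1}}^{s-1}\lambda_{t,i}\ge w_i\Bigr\}.
\]
Then $2i\le r_i\le N+i$, and
\[
\Prob(r_i>s\mid w_1,\dots,w_{i-1})=\prod_{t=r_{i-1}}^{s-1}(1-p_{t,i}).
\]
So $\{r_i\}$ has the correct law. Complete the construction by choosing a pairing uniformly among those with these right endpoints.

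Let $\mathcal I_i=\{r_{i-1},\dots,r_i-1\}$. For $t\in\mathcal I_i$ write $p_t=p_{t,i}$ and $\lambda_t=\lambda_{t,i}$. Observe that
\begin{equation}\label{easy}
2N-t\ge i^*,\qquad p_t\le\min\{1,t/(2N-t)\}\le t/N.
\end{equation}
Introduce
\[
\bar p_i=\sqrt{i/N},\qquad V_i=\frac{r_i^2}{4N},\qquad T_i=\sum_{t\in\mathcal I_i}p_t.
\]
We will show that $T_i$ is close both to $V_i-V_{i-1}$ and to $w_i$.

{\bf (2)} \emph{Comparing $T_i$ with $V_i-V_{i-1}$.} For $t\in\mathcal I_i$ we have the identities
\begin{align}
p_t-\bar p_i&=\frac{(1+\bar p_i)(t-2\sqrt{Ni})+2}{2N-t},\label{id1}\\
p_t-\frac{2t+1}{4N}&=\frac{2\bigl(t^2/(4N)-i+1\bigr)}{2N-t}-\frac1{4N}.\label{id2}
\end{align}
Lemma \ref{rough} and $N/i\le i^*$ give $\max_{t\in\mathcal I_i}|t-2\sqrt{Ni}|=O_*(\sqrt{i^*})$. It follows that $\max_{t\in\mathcal I_i}|t^2/(4N)-i+1|=O_*(\bar p_i\sqrt{i^*})$. By \eqref{easy} and \eqref{id1},
\begin{equation}\label{pclose}
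\max_{t\in\mathcal I_i}|p_t-\bar p_i|=O_*(1/\sqrt{i^*}).
\end{equation}
Likewise the largest absolute value of \eqref{id2} over $\mathcal I_i$ is $O_*(\bar p_i/\sqrt{i^*})$. Summing \eqref{id2} over the $d_i=O_*(1/\bar p_i)$ elements of $\mathcal I_i$ gives
\begin{equation}\label{TV}
T_i=V_i-V_{i-1}+O_*(1/\sqrt{i^*}).
\end{equation}

{\bf (3)} \emph{Comparing $T_i$ with $w_i$.} Write $w_i=\sum_{t\in\mathcal I_i}\zeta_t$, where $\zeta_t=\lambda_t$ for $t<r_i-1$. The last term lies in $(0,\lambda_{r_i-1}]$. Put
\[
\gamma_i=1-\frac{\zeta_{r_i-1}}{\lambda_{r_i-1}}\in[0,1],\qquad
\Phi_i=\sum_{t\in\mathcal I_i}\zeta_t\,\phi(p_t)\in[0,w_i].
\]
For $0<p_t\le1$ we have $1-p_t\phi(p_t)=p_t/\lambda_t$, and $\zeta_t=0$ when $p_t=0$. Hence $\sum_{t\in\mathcal I_i}\zeta_t(1-p_t\phi(p_t))=T_i-\gamma_ip_{r_i-1}$. This is the exact identity
\begin{equation}\label{exact}
T_i-w_i=\gamma_i\,p_{r_i-1}-\sum_{t\in\mathcal I_i}\zeta_t\,p_t\,\phi(p_t).
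\end{equation}
Using \eqref{easy} and \eqref{pclose} respectively, we deduce
\begin{align}
|T_i-w_i|&\le(1+w_i)\,r_i/N=O_*(\bar p_i),\label{Tw1}\\
T_i-w_i&=\bar p_i(\gamma_i-\Phi_i)+O_*(1/\sqrt{i^*}).\label{Tw2}
\end{align}
Moreover, the $T_i-w_i$ are martingale differences. Indeed, with $\mathcal F=\sigma(w_1,\dots,w_{i-1})$,
\[
\E[T_i\mid\mathcal F]=\sum_{t\ge r_{i-1}}p_{t,i}\,\Prob(r_i>t\mid\mathcal F)=\sum_{t\ge r_{i-1}}\Prob(r_i=t+1\mid\mathcal F)=1.
\]
By \eqref{Burk} and \eqref{Tw1}, $\sum_{l\le i}(T_l-w_l)=O_*(i/\sqrt N)$. Since $\sum_{l\le i}1/\sqrt{l^*}\le2i/\sqrt N$, summing \eqref{TV} yields
\begin{equation}\label{VW}
V_i-W_i=O_*(i/\sqrt N).
\end{equation}

{\bf (4)} \emph{The endpoints.} We claim that
\begin{equation}\label{cum}
r_i-2\sqrt{NW_i}=\frac{4N(V_i-W_i)}{r_i+2\sqrt{NW_i}}=O_*(\sqrt i).
\end{equation}
Fix $q$, and choose $i_0$ so that $\|W_i^{-1/2}\|_{2q}\le Ci^{-1/2}$ for $i>i_0$. For these $i$, the $L^q$ bound follows from \eqref{VW} on dropping $r_i$ from the denominator.

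Let $i\le i_0$. We may assume $N\ge2i_0$, the claim being trivial for bounded $N$. Then $2N-t\ge N/2$ for all $t<r_i$. Apply \eqref{id2} and \eqref{Tw1} to each of $\mathcal I_1,\dots,\mathcal I_i$ to get
\[
|V_i-W_i|\le\sum_{t<r_i}\Bigl|p_t-\frac{2t+1}{4N}\Bigr|+\sum_{l\le i}|T_l-w_l|
\le\frac{r_i}{N}\,(4V_i+W_i+6i).
\]
Therefore $|r_i-2\sqrt{NW_i}|\le4(4V_i+W_i+6i)$, which is bounded in $L^q$ by Lemma \ref{rough}. This proves \eqref{cum}.

{\bf (5)} \emph{The increments.} Let
\[
\hat d_i=2\sqrt N\bigl(W_i^{1/2}-W_{i-1}^{1/2}\bigr),\qquad
\pi_i=\frac{W_i^{1/2}+W_{i-1}^{1/2}}{2\sqrt N},
\]
so that $\pi_i\hat d_i=w_i$. By \eqref{cum} and Lemma \ref{rough},
\[
V_i-V_{i-1}=d_i\,\frac{r_i+r_{i-1}}{4N}=d_i\bigl(\pi_i+O_*(\sqrt i/N)\bigr)=\pi_id_i+O_*(1/\sqrt N).
\]
Together with \eqref{TV} and \eqref{Tw2}, this gives
\begin{equation}\label{pi}
\pi_i(d_i-\hat d_i)=\bar p_i(\gamma_i-\Phi_i)+O_*(1/\sqrt{i^*}).
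\end{equation}
Define $e_i$ by
\begin{equation}\label{e}
d_i=\hat d_i-\Phi_i+\gamma_i+e_i.
\end{equation}
Fix $q>2$. The ratio $\bar p_i/\pi_i$ lies between $(i/W_i)^{1/2}$ and $(i/W_{i-1})^{1/2}$. By Lemma \ref{lemS}(2), $\|\bar p_i/\pi_i-1\|_{2q}\le C/\sqrt i$ once $i$ exceeds a constant depending on $q$. For these $i$, dividing \eqref{pi} by $\pi_i$ gives
\[
\|e_i\|_q\le C\Bigl(\frac1{\sqrt i}+\sqrt{\frac{N}{i\,i^*}}\Bigr)\le C\Bigl(\frac1{\sqrt i}+\frac1{\sqrt{i^*}}\Bigr).
\]
For the remaining $i$ the same bound follows directly from \eqref{cum}. Hence $\E\max_i|e_i|^q\le\sum_i\E|e_i|^q\le C$. That is, $\max_i|e_i|=O_*(1)$.

{\bf (6)} \emph{The correction term.} Let $j=\lceil i/m\rceil$ and $\eta_i=\max_{t\in\mathcal I_i}|p_t-\sqrt{j/n}|$. Since $|\bar p_i-\sqrt{j/n}|\le\sqrt{m/N}$, \eqref{pclose} gives $\eta_i=O_*(1/\sqrt{i^*})$. Use \eqref{mod} if $\eta_i\le(i^*)^{-1/4}$, and $0\le\phi\le1$ otherwise. We get
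\[
\bigl|\Phi_i-\phi(\sqrt{j/n})\,w_i\bigr|\le\frac{Cw_i}{\log(e\,i^*)}+w_i\,\eta_i\,(i^*)^{1/4}.
\]
The second term is $O_*((i^*)^{-1/4})$. Summing its $q$-th moments for $q>4$ shows that its maximum over $i$ is $O_*(1)$. The maximum of the first term is also $O_*(1)$, because for $x\ge2$
\[
\Prob\Bigl(\max_{i\le N}\frac{w_i}{\log(e\,i^*)}>x\Bigr)\le\sum_{l\ge1}(el)^{-x}\le2e^{-x}.
\]
Finally, sum \eqref{e} over the $m$ nodes of vertex $j$. The $d_i$, $\hat d_i$ and $w_i$ add up to $D(j)$, $\cD(j)$ and $\Omega_j$ respectively, and $0\le\gamma_i\le1$. Hence $R_n=O_*(1)$.
\end{proof}

\subsection{Two consequences.}
The first shows exactly how much is lost by omitting the correction term.

\begin{corollary}\label{logn}
Fix $\eps>0$. In the coupling of Theorem \ref{all}, with probability tending to $1$,
\[
\max_{j\le n}|D(j)-\cD(j)|\le(1+\eps)\log n.
\]
In every coupling, this maximum is at least $(1-\eps)\log n$ with probability tending to $1$.
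\end{corollary}

\begin{proof}
The $\Omega_j$ are independent Gamma variables with shape $m$, so the maximum of $s$ of them is asymptotic to $\log s$ in probability. The upper bound follows from $|D(j)-\cD(j)|\le R_n+\Omega_j$.

For the lower bound, restrict to $n-n/\log n<j\le n$. Uniformly over these $j$, we have $\cD(j)/\Omega_j\to1$ in probability and $\phi(\sqrt{j/n})\to1$. So over this range $\max_j\cD(j)/\log n\to1$, while Theorem \ref{all} gives $\max_jD(j)/\log n\to0$, both in probability. Each of these two limits concerns one marginal law only, so both hold in every coupling.
\end{proof}

Next let $D_{\max}=\max_{j\le n}D(j)$, $L_j=W_{mj}^{1/2}-W_{m(j-1)}^{1/2}$ and $\xi=\sup_{j\ge1}L_j$. It is known that $D_{\max}/(2\sqrt{mn})$ converges to $\xi$ in distribution; see \cite{BR2} and \cite{PRR}.

\begin{corollary}\label{maxdeg}
In the coupling of Theorem \ref{all}, $D_{\max}=2\sqrt{mn}\,\xi+O_*(1)$. For every $q\ge1$, the $L^q$-Wasserstein distance between $D_{\max}/(2\sqrt{mn})$ and $\xi$ is of exact order $n^{-1/2}$.
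\end{corollary}

\begin{proof}
We have $L_j=S_{mj}\Psi_j=O_*(j^{-1/2})$. So $\xi$ has all moments, and the supremum is attained at a finite index $J$. For every integer $s\ge1$ we have $\xi\ge W_{ms}^{1/2}/s$, and therefore
\[
\Prob(J=j)\le\Prob(L_j\ge j^{-1/4})+\Prob\bigl(W_{ms}\le s^2j^{-1/2}\bigr).
\]
As $s$ is arbitrary, $\Prob(J=j)$ decays faster than every power of $j$. By the Cauchy--Schwarz inequality, $\Omega_J$ has all moments, and $\sqrt N\,\xi\,\mathbb I(J>n)=O_*(1)$. Since $0\le\phi\le1$,
\[
-R_n-\Omega_J-2\sqrt N\,\xi\,\mathbb I(J>n)\le D_{\max}-2\sqrt N\,\xi\le R_n.
\]
This proves the first claim and the upper bound on the distance.

The variable $\xi$ equals one of countably many variables with densities, so it has a density. By the Riemann--Lebesgue lemma, the fractional part of $2\sqrt N\xi$ is asymptotically uniform. As $D_{\max}$ is an integer, $\E|D_{\max}-2\sqrt N\xi|\ge1/4-o(1)$ in every coupling.
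\end{proof}

\end{document}
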